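\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cNh}{\widehat{\mathcal N}}
\newcommand{\cV}{\mathcal V}
\newcommand{\klie}{\mathfrak k}
\newcommand{\tlie}{\mathfrak t}
\newcommand{\HY}{\mathrm{HY}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rank}

\title[Lifts of group actions to principal bundles]
{Lifts of smooth group actions to principal bundles with compact structure group}
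\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act smoothly on a closed manifold $X$. By a
theorem of Hattori and Yoshida, the action lifts to a line bundle exactly
when the bundle extends to the Borel construction $X_G$. We prove the same
criterion for principal bundles with any compact structure group $K$, and
hence for vector bundles of any rank, when the stabilisers are tori of
dimension at most two. The lifts are again distinguished by their Borel
constructions. The bound two is optimal: the criterion fails for an action
of $T^3$ with connected stabilisers and $K=\SU(2)$. We also find all the
pairs $(G,K)$ for which the criterion holds for every action. Besides the
known ones there is exactly one further family, whose simplest member is
$(\ZZ/2,\SU(2))$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

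Let $G$ and $K$ be compact Lie groups, with identity components $G_0$ and
$K_0$, and let $X$ be a closed smooth $G$-manifold. A \emph{lift} of the
action to a principal $K$-bundle $P\to X$ is an action of $G$ on $P$ which
commutes with $K$ and covers the action on $X$. Write $X_G=EG\times_GX$,
and let $\iota:X\to X_G$ be the inclusion of a fibre of $X_G\to BG$. We
say that $P$ \emph{extends} if $P\cong\iota^*Q$ for some principal
$K$-bundle $Q$ over $X_G$. A lift provides such an extension, namely
$P_G=EG\times_GP$. We say that $X$ has property $\HY(K)$ if, conversely,
the action lifts to every principal $K$-bundle which extends.

Hattori and Yoshida \cite{HY} proved that $\HY(K)$ always holds when $K$
is a torus. For line bundles and connected $G$, Mundet i Riera \cite{Mu}
gave a proof using connections, which also shows that the lifts are
classified by the extensions. The map $P\mapsto P_G$ was shown to be a
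bijection on isomorphism classes by Lashof, May and Segal \cite{LMS} for
abelian $K$, and by Rezk \cite{R} whenever $K_0$ is abelian.

Less is known when $K_0$ is not abelian. The lifting problem was studied
homotopically by Gottlieb \cite{Go}, and Lashof \cite{L} gave conditions
on the structure of a bundle for a semifree action to lift. May
\cite[Theorem 9]{Ma} observed that the work of Dwyer--Zabrodsky and
Notbohm compares equivariant bundles with bundles over $X_G$ modulo $p$
when $G$ is $p$-toral. Recently Batakidis and Gkeneralis \cite{BG}
considered $K=\SU(2)^k$. They describe the obstruction to lifting the
action to a bundle which extends as a factor set with values in the gauge
group.

Our main result is a criterion with no restriction on $G$ or $K$. We count
the trivial group as a torus, and we denote by $X^s$ the set of points
with nontrivial stabiliser.

\begin{theorem}\label{main}
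Suppose that all stabilisers of the action are tori, and that one of the
following conditions holds:
\begin{itemize}
\item[(i)] there is no chain $H_1\subsetneq H_2\subsetneq H_3$ of
nontrivial stabilisers;
\item[(ii)] $\dim X^s/G\le 3$.
\end{itemize}
Then the following statements hold for every compact Lie group $K$.
\begin{enumerate}
\item The action lifts to a principal $K$-bundle $P$ if and only if $P$
extends.
\item Two equivariant $K$-bundles $P,P'$ are isomorphic if and only if
$P_G\cong P'_G$.
\item Given a principal $K$-bundle $Q$ over $X_G$ and a compact subset of
$X_G$, there is an equivariant $K$-bundle $P$ such that $P_G$ and $Q$ are
isomorphic over that subset.
\end{enumerate}
Statement (2) requires neither (i) nor (ii).
\end{theorem}

Condition (i) holds if the stabilisers have dimension at most two, and in
particular for semifree circle actions. Condition (ii) holds for toric
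manifolds of complex dimension at most four. Taking $K=\mathrm U(n)$ or
$\mathrm O(n)$, we see that such an action lifts to a vector bundle of rank
$n$ if and only if the bundle is the restriction of a vector bundle of rank
$n$ over $X_G$.

Statements (2) and (3) say that the lifts form a dense subset of the
extensions. They need not give all the extensions. For instance, let
$G=S^1$ act trivially on $X=S^1$. Gray's phantom map $\CC P^\infty\to S^3$
\cite{Gr} defines a nontrivial $\SU(2)$-bundle over $S^1\times\CC P^\infty$
which is trivial on compact subsets, and this bundle is not of the form
$P_G$.

One would like to remove the hypotheses on the stabilisers. The next two
theorems show that this is impossible, and they locate the limit exactly.
A simple ideal always means a nonabelian one.

\begin{theorem}\label{pairs}
For compact Lie groups $G$ and $K$, the following are equivalent.
\begin{itemize}
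\item[(a)] Every closed $G$-manifold has property $\HY(K)$.
\item[(b)] For every closed $G$-manifold $X$, the map $P\mapsto P_G$ is a
bijection between isomorphism classes of equivariant $K$-bundles over $X$
and of $K$-bundles over $X_G$.
\item[(c)] Either $G$ is trivial, or $K_0$ is abelian, or
$G\cong(\ZZ/2)^n$ and each involution in $K$ acts trivially on each simple
ideal of $\Lie K$ which it preserves.
\end{itemize}
For connected $K$, the condition on involutions means that
$K\cong\SU(2)^k\times T^m$.
\end{theorem}

\begin{theorem}\label{connected}
For a compact Lie group $G$, the following are equivalent.
\begin{itemize}
\item[(a)] Every closed $G$-manifold with connected stabilisers has
property $\HY(K)$ for every compact Lie group $K$.
\item[(b)] $G_0$ is a torus of dimension at most two.
\end{itemize}
If (b) fails, there is a counterexample with $K=\SU(2)$ or $K=\SO(3)$.
\end{theorem}

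Thus the class of structure groups in Rezk's theorem cannot be enlarged
unless $G$ is an elementary abelian $2$-group. The obstruction of \cite{BG}
always vanishes for these groups and under the hypotheses of Theorem
\ref{main}, and it does not vanish in general. We do not know whether the
criterion holds for all toric manifolds.

The proof of Theorem \ref{main} is arithmetic, and it borrows from
Sullivan's local-to-global methods \cite{Su}. By Notbohm's theorem, an
extension gives a lift of the action after profinite completion. The task
is to approximate this lift by an honest one with the same characteristic
classes. Under (i) or (ii) this is a linear problem. For $T^3$ it becomes
quadratic, and our counterexample comes from the fact that $-1$ is a sum of
four squares in $\Zh$ but not in $\ZZ$.

Section 2 collects the results that we quote. Sections 3 and 4 compare
lifts with profinite lifts, and section 5 carries out the approximation.
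The counterexamples are built in section 6, and the three theorems are
proved in section 7.

\section{Equivariant bundles}

By a \emph{$G$-complex} we mean a finite $G$-CW complex. The $n$-skeleton
of $Z$ is $Z^{(n)}$. Compact smooth $G$-manifolds are $G$-complexes
\cite{I}. Over such a manifold a continuous equivariant bundle has a smooth
structure, unique up to isomorphism, by equivariant smooth approximation.
So we work with continuous bundles, and we use the notation $\HY(K)$ for
$G$-complexes too. We take $EG$ to be an increasing union of compact
Stiefel manifolds.

Let $\mathcal E$ be the universal $(G\times K)$-space on which $K$ acts
freely. Then $B_GK=\mathcal E/K$ classifies equivariant $K$-bundles. The
construction $P\mapsto P_G$ is represented by a $G$-map
$B_GK\to\Map(EG,BK)$, which is a nonequivariant weak equivalence. On the
fixed points of a closed subgroup $H\subset G$ it is the natural map
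$$\beta_{H,K}:\ \Hom(H,K)\times_KEK\simeq\coprod_{[\rho]}BC_K(\rho)
\longrightarrow\Map(BH,BK)$$
(see \cite{LM,Ma,R}). Here $C_K(\rho)$ is the centraliser of $\rho(H)$, and
the map is adjoint to the map $\mu:BC_K(\rho)\times BH\to BK$ induced by
$(k,h)\mapsto k\rho(h)$.

\begin{theorem}[Rezk \cite{R}]\label{rezk}
If $K_0$ is abelian, then $\beta_{H,K}$ is a weak equivalence for every
compact Lie group $H$.
\end{theorem}

For finite $K$ this contains a classical fact: equivariant principal
coverings of $X$, and the isomorphisms between them, correspond bijectively
to those of $X_G$.

\begin{theorem}[Dwyer--Zabrodsky \cite{DZ}, Notbohm \cite{N}; see also
{\cite[\S3]{JMO}}]\label{dzn}
\mbox{}
\begin{enumerate}
\item If $H$ is a finite $p$-group or a torus, then $\beta_{H,K}$ is
bijective on $\pi_0$.
\item If $H$ is a torus and $K$ is connected, then for each
$\rho:H\to K$ and each prime $p$, the map $\mu$ induces an equivalence
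$BC_K(\rho)^\wedge_p\simeq\Map(BH,BK^\wedge_p)_{B\rho}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Miller \cite{Mi}]\label{miller}
If $H$ is a finite group and $Y$ is a finite complex, then the space of
based maps $BH\to Y$ is weakly contractible.
\end{theorem}

We also use Mal'cev's theorem that every subgroup of a polycyclic group is
closed in the profinite topology (see \cite{Se}). It implies that profinite
completion is exact on polycyclic groups.

\section{Profinite lifts of the action}

Put $\Phi=K/K_0$ and $\Gamma=G\times\Phi$. The group $\Phi$ only serves to
include disconnected structure groups, and it may be taken trivial on a
first reading. Let $A=\mathcal E/K_0$, which is a $\Gamma$-space, and take
$BK_0=EK/K_0$, which is a $\Phi$-space. Let
$BK_0^\wedge=\prod_p(BK_0)^\wedge_p$, formed functorially as in \cite{BK}.

A $\Gamma$-complex $Z$ is \emph{toral} if its stabilisers are tori. These
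lie in $G$, so $\Phi$ acts freely on $Z$. For toral $Z$ we define
\begin{gather*}
\cM(Z)=\Map_\Gamma(Z,A),\qquad \cN(Z)=\Map_\Phi(Z_G,BK_0),\\
\cNh(Z)=\Map_\Phi(Z_G,BK_0^\wedge).
\end{gather*}
Then $\pi_0\cM(Z)$ classifies equivariant $K$-bundles $P\to Z/\Phi$ with an
identification $P/K_0=Z$, and $\pi_0\cN(Z)$ classifies $K$-bundles
$Q\to(Z/\Phi)_G$ with an identification $Q/K_0=Z_G$. The Borel construction
and completion give maps
$$\theta:\cM(Z)\longrightarrow\cN(Z)\longrightarrow\cNh(Z).$$
The first map is a weak equivalence if $Z$ is free. All three functors
take homotopy pushouts to homotopy pullbacks. We call a class in
$\pi_0\cNh(Z)$ \emph{genuine} if it is in the image of $\theta$.

The $\Phi$-space $BK_0^\wedge$ is the homotopy limit of a tower of
$\Phi$-spaces, each with finitely many nonzero homotopy groups, all finite.
Moreover $Z_G/\Phi$ has finite type. Hence $\pi_0\cNh(Z)$ and the groups
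$\pi_i\cNh(Z)$ are limits of towers of finite sets. We give them the limit
topology, which is compact and metrisable. Restriction maps and the maps
in exact homotopy sequences are continuous.

Consider an orbit $\Gamma/H$, with $H$ a torus. For $\rho:H\to K_0$ write
$K_\rho=C_{K_0}(\rho)$. This group is connected. Thus
$\cM(\Gamma/H)=A^H\simeq\coprod BK_\rho$ has simply connected components.
The conjugacy class of $\rho$ is determined by the map induced by $B\rho$
on rational cohomology, because invariant polynomials separate adjoint
orbits. Together with Theorem \ref{dzn}(2), this shows that
$\theta:A^H\to\Map(BH,BK_0^\wedge)$ is injective on $\pi_0$ and that
\begin{equation}\label{orbit}
\pi_i\big(\Map(BH,BK_0^\wedge),B\rho\big)=\pi_i(BK_\rho)\otimes\Zh
\qquad(i\ge1).
\end{equation}

The next lemma is an equivariant form of Sullivan's Hasse principle for
maps \cite[\S3]{Su}.

\begin{lemma}\label{hasse}
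Let $Z$ be toral. Then $\theta$ is injective on $\pi_0$. For
$f\in\cM(Z)$ and $i\ge1$, the group $\pi_i(\cM(Z),f)$ is polycyclic, and
$\theta$ identifies $\pi_i(\cNh(Z),\theta f)$ with its profinite
completion.
\end{lemma}

\begin{proof}
We use induction on the number of cells. The case of $0$-cells has just
been treated. Let $Z=Z'\cup(\Gamma/H\times D^n)$ with $n\ge1$, and suppose
that $f$ sends $D^n$ to $BK_\rho\subset A^H$. The fibration
$\cM(Z)\to\cM(Z')$ is a pullback of
$\Map(D^n,A^H)\to\Map(S^{n-1},A^H)$, so we have an exact sequence
$$\cdots\to\pi_{n+1}BK_\rho\to\pi_1\cM(Z)\to\pi_1\cM(Z')
\xrightarrow{\ \partial\ }\pi_nBK_\rho .$$
Since $BK_\rho$ is simply connected, $\partial$ is a homomorphism, and the
classes in $\pi_0\cM(Z)$ with the same restriction to $Z'$ as $f$
correspond bijectively to $\Coker\partial$. The sequence shows that the
groups $\pi_i\cM(Z)$ are polycyclic.

The profinite completion of the sequence is exact, and it maps to the
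corresponding sequence for $\cNh$. By \eqref{orbit}, the induction
hypothesis and the five lemma, this map is an isomorphism. Finally,
$\Coker\partial$ is a finitely generated abelian group, so it injects into
$\Coker\widehat\partial=\Coker\partial\otimes\Zh$. This gives injectivity
on $\pi_0$.
\end{proof}

\section{Characteristic classes}

Choose classes $c_j\in H^{d_j}(BK_0;\ZZ)$, $1\le j\le r$, which generate
the rational cohomology ring. The degrees $d_j$ are even. For toral $Z$,
consider the finitely generated abelian group
$$h(Z)=\bigoplus_jH^{d_j}(Z_G;\ZZ).$$
Each $c_j$ completes to a map $BK_0^\wedge\to K(\Zh,d_j)$. So a class
$\xi\in\pi_0\cNh(Z)$ has characteristic classes
$c(\xi)\in h(Z)\otimes\Zh$. We write $c(f)$ for $c(\theta f)$.

We call $\xi$ \emph{arithmetic} if $c(\xi)\in h(Z)$ and the restriction of
$\xi$ to each orbit is genuine. By Theorem \ref{dzn}(1), every class which
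comes from $\cN(Z)$ is arithmetic.

Let $H$ be a torus and $\rho:H\to K_0$. For $n\ge1$, define a homomorphism
$$\lambda=(\lambda_j):\pi_nBK_\rho\longrightarrow
\bigoplus_jH^{d_j-n}(BH;\ZZ)$$
by the following formula in $H^*(S^n\times BH;\ZZ)$, where $\eta$ generates
$H^n(S^n;\ZZ)$:
$$(\alpha\times1)^*\mu^*c_j=1\times B\rho^*c_j+\eta\times\lambda_j(\alpha).$$

\begin{lemma}\label{lambda}
The kernel of $\lambda$ is finite.
\end{lemma}

\begin{proof}
Choose a maximal torus of $K_0$ containing $\rho(H)$, with Lie algebra
$\tlie$. Let $W_\rho\subset W$ be the Weyl groups of $K_\rho$ and $K_0$.
With real coefficients, $\mu^*$ sends $F\in\RR[\tlie]^W$ to
$F(x+\rho_*s)\in\RR[\tlie]^{W_\rho}\otimes\RR[\Lie H]$.

Suppose that $\alpha\in\Ker\lambda$ has infinite order. Rationally,
$BK_\rho$ is a product of Eilenberg--MacLane spaces in even degrees. So
$n=2k$, and some $g\in\RR[\tlie]^{W_\rho}$ of degree $k$ pairs
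nontrivially with $\alpha$. On the other hand, the $c_j$ generate
$\RR[\tlie]^W$, so the $\eta$-component of $(\alpha\times1)^*\mu^*F$
vanishes for every $F\in\RR[\tlie]^W$. Thus, for all $F$ and $s$, the
degree $k$ part of the polynomial $x\mapsto F(x+\rho_*s)$ pairs trivially
with $\alpha$.

Take $s$ generating a dense one-parameter subgroup of $H$, and put
$v=\rho_*s$. The stabiliser of $v$ in $W$ is $W_\rho$. Choose a polynomial
$\phi$ with $\phi(v+x)=g(x)+O(|x|^{k+1})$ and $\phi(v'+x)=O(|x|^{k+1})$ for
the other points $v'$ of the orbit $Wv$. Then
$F=|W_\rho|^{-1}\sum_{w\in W}\phi\circ w$ is invariant and satisfies
$F(v+x)=g(x)+O(|x|^{k+1})$. This is a contradiction.
\end{proof}

\begin{lemma}\label{onetype}
Let $Z$ be a $\Gamma$-complex whose stabilisers are all conjugate to a
torus $H$. Then every arithmetic class in $\pi_0\cNh(Z)$ is genuine.
Moreover, only finitely many elements of $\pi_0\cM(Z)$ have given
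characteristic classes.
\end{lemma}

\begin{proof}
We use induction on the dimension $n$ of $Y=Z/\Gamma$. The case $n=0$ is
clear from section 3. Let $n\ge1$, and let $N$ be the normaliser of $H$ in
$\Gamma$. Then $N/H$ acts freely on $Z^H$, with quotient $Y$, and $\cM(Z)$
is the space of sections of $Z^H\times_{N/H}A^H\to Y$. There is a similar
description of $\cNh(Z)$.

Fix $f\in\cM(Z)$, and let $\Pi$ be the local system on $Y$ formed by the
$n$-th homotopy groups of the fibres, based at $f$. By obstruction theory,
every class which agrees with $f$ on $Z^{(n-1)}$ is of the form $f+d$, with
$d\in H^n(Y;\Pi)$. By \eqref{orbit}, the same holds for $\theta f$, with
$d\in H^n(Y;\Pi)\otimes\Zh$. We have
\begin{equation}\label{kappa}
c(\theta f+d)=c(f)+\kappa(d).
\end{equation}
Here $\kappa:H^n(Y;\Pi)\to h(Z)$ is extended $\Zh$-linearly. It is defined
by applying $\lambda$ to a cochain on each $n$-cell, and then passing from
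the cohomology of $(Z_G,Z^{(n-1)}_G)$ to that of $Z_G$.

We claim that $\kappa$ has finite kernel. The space $Y'=Z^H/N_0$ is a
finite covering of $Y$. Since $N_0$ is connected, the pullback of $\Pi$ is
constant on each component of $Y'$, equal to $\pi_nBK_\rho$ for some
$\rho$. The space $Z'=EG\times_{N_0}Z^H$ maps to $Z_G$, and it fibres over
$Y'$ with fibre $BH$. The torus $H$ is normal in $N_0$, hence central, so
$H^*(BN_0;\QQ)\to H^*(BH;\QQ)$ is onto. By the Leray--Hirsch theorem,
$H^n(Y';\QQ)\otimes H^*(BH;\QQ)$ embeds in $H^*(Z';\QQ)$, as the part of
top filtration. The pullback of $\kappa(d)$ to $Z'$ is the image of $d$
under
$$H^n(Y;\Pi)\to H^n(Y';\Pi)\xrightarrow{\ \lambda\ }
\bigoplus_jH^n(Y';\QQ)\otimes H^{d_j-n}(BH;\QQ).$$
The first map has finite kernel by the transfer, and the second by Lemma
\ref{lambda}. This proves the claim. The finiteness statement follows from
the claim, \eqref{kappa} and the induction hypothesis.

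Now let $\xi$ be arithmetic. By induction, $\xi=\theta f$ on $Z^{(n-1)}$
for some $f$. This $f$ extends over the $n$-cells, because $\theta f$ does
and $\theta$ is injective on $\pi_{n-1}A^H$. So $\xi=\theta f+d$ with
$d\in H^n(Y;\Pi)\otimes\Zh$, and $\kappa(d)\in h(Z)$ by \eqref{kappa}.
Since $\Zh/\ZZ$ is a rational vector space, $\kappa\otimes\Zh/\ZZ$ is
injective. Hence $d\in H^n(Y;\Pi)$, and $\xi=\theta(f+d)$.
\end{proof}

We call an arithmetic class $\xi$ \emph{approximable} if there are
$f_\nu\in\cM(Z)$ with $c(f_\nu)=c(\xi)$ for all $\nu$ and
$\theta f_\nu\to\xi$ in $\pi_0\cNh(Z)$.

\begin{lemma}\label{glue}
Let a toral complex $Z$ be the union of subcomplexes $Z_1$ and $Z_2$. An
arithmetic class $\xi\in\pi_0\cNh(Z)$ which is genuine on $Z_1$ and on
$Z_2$ is approximable.
\end{lemma}

\begin{proof}
Write $\xi=\theta f_i$ on $Z_i$, and put $Z_0=Z_1\cap Z_2$. By Lemma
\ref{hasse}, $f_1$ and $f_2$ are homotopic on $Z_0$, so they glue to some
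$f\in\cM(Z)$. Let $\Delta=\pi_1(\cM(Z_0),f)$. By Lemma \ref{hasse} again,
$\pi_1(\cNh(Z_0),\theta f)=\widehat\Delta$. The class $\xi$ is obtained
from $\theta f$ by changing the gluing homotopy by some
$g\in\widehat\Delta$. We write $\xi=\theta f\cdot g$.

The classes $c_j$ map $\cM(Z_0)$ to the spaces
$\Map((Z_0)_G,K(\ZZ,d_j))$. On fundamental groups they induce a
homomorphism $\Delta\to\bigoplus_jH^{d_j-1}((Z_0)_G;\ZZ)$. Composing with
the Mayer--Vietoris connecting map, we get a homomorphism
$\varphi:\Delta\to h(Z)$. For maps to an Eilenberg--MacLane space,
changing the gluing homotopy adds the image of the change under the
connecting map. By naturality, then,
$$c(\theta f\cdot g')=c(f)+\widehat\varphi(g')
\qquad\text{for all }g'\in\widehat\Delta .$$

In particular $\widehat\varphi(g)\in h(Z)$. This element is in the closure
of $\varphi(\Delta)$, and subgroups of $h(Z)$ are closed in the profinite
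topology of $h(Z)$. So $\widehat\varphi(g)=\varphi(g_0)$ for some
$g_0\in\Delta$. By exactness, $\Ker\varphi$ is dense in
$\Ker\widehat\varphi$. Hence $g$ is a limit of elements
$g_\nu\in g_0\Ker\varphi$, and we may take $f_\nu=f\cdot g_\nu$.
\end{proof}

\section{The choice of the lift}

In this section $Z$ is a closed smooth $\Gamma$-manifold whose stabilisers
are tori. We write $\Sigma=Z^s$.

\begin{lemma}\label{singular}
If the action of $\Gamma$ on $Z$ satisfies (i) or (ii), then every
arithmetic class $\xi\in\pi_0\cNh(\Sigma)$ is approximable.
\end{lemma}

\begin{proof}
Assume (i). Let $F$ be the set of points whose stabiliser properly contains
a nontrivial stabiliser. There are no proper inclusions between the
stabilisers of points of $F$, nor between those of points of
$\Sigma\setminus F$. By the slice theorem, $F$ is a closed invariant
submanifold, and the orbit type is locally constant on $F$ and on
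$\Sigma\setminus F$. Let $D$ be a closed invariant tubular neighbourhood of
$F$, and put
$$Z_1=\Sigma\cap D,\qquad Z_2=\Sigma\setminus\operatorname{int}D .$$
These are the singular sets of compact $\Gamma$-manifolds which meet along
their common boundary. Up to equivariant homotopy we may therefore treat
them as subcomplexes. Since $Z_1$ deformation retracts onto $F$, Lemma
\ref{onetype} shows that $\xi$ is genuine on $Z_1$ and on $Z_2$. Now apply
Lemma \ref{glue}.

Assume (ii), so that $\Sigma=\Sigma^{(3)}$. The class $\xi$ is genuine on
$\Sigma^{(1)}$, because $\theta$ is injective on $\pi_0A^H$ and the
components in \eqref{orbit} are simply connected. The complex
$\Sigma^{(2)}$ is the union of a neighbourhood which retracts onto
$\Sigma^{(1)}$ and of smaller discs inside the $2$-cells. So Lemma
\ref{glue} gives an approximating sequence $f_\nu\in\cM(\Sigma^{(2)})$.

Let $\psi:\Gamma/H\times S^2\to\Sigma^{(2)}$ be the attaching map of a
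$3$-cell. By Lemma \ref{onetype}, the classes $\psi^*f_\nu$ range over a
finite set. Hence $\theta\psi^*f_\nu=\psi^*\xi$ for large $\nu$. The class
$\psi^*\xi$ is pulled back from $\Gamma/H$, and by Lemma \ref{hasse} so is
$\psi^*f_\nu$. Thus $f_\nu$ extends to $\Sigma$ for large $\nu$.

Since $\pi_3BK_\rho=\pi_2K_\rho=0$, the class $\xi$ is the only extension
of its restriction to $\Sigma^{(2)}$. By compactness, $\theta f_\nu\to\xi$
on $\Sigma$. Finally, the cohomology of $(\Sigma_G,\Sigma^{(2)}_G)$ lies in
odd degrees. So $h(\Sigma)\to h(\Sigma^{(2)})$ is injective, and
$c(f_\nu)=c(\xi)$.
\end{proof}

\begin{lemma}\label{free}
Let $q\in\cN(Z)$, and suppose that its image $\xi\in\pi_0\cNh(\Sigma)$ is
approximable. Let $E'\subset EG$ be one of the Stiefel manifolds. Then
there is an element of $\cM(Z)$ whose image in $\cN(Z)$ is homotopic to $q$
over $E'\times_GZ$.
\end{lemma}

\begin{proof}
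Choose a $k$-connected Stiefel manifold $E\supset E'$, with
$k>\dim(Z\times E')$. The spaces $\Sigma\times E$ and $Z\times E$ have the
homotopy type of free $\Gamma$-complexes. So the pullback of $q$ to
$Z\times E$ comes from some $q_E\in\cM(Z\times E)$.

Let $f_\nu\in\cM(\Sigma)$ approximate $\xi$. On $\Sigma\times E$, the
pullbacks of the $f_\nu$ have the same characteristic classes as $q_E$, and
their images under $\theta$ converge to $\theta q_E$. They range over a
finite set, by Lemma \ref{onetype} with $H=1$. By Lemma \ref{hasse}, some
$f_\nu$ is therefore homotopic to $q_E$ on $\Sigma\times E$.

This gives a $\Gamma$-map $u:Z^+\to A$, where $Z^+$ is the double mapping
cylinder of
$$\Sigma\longleftarrow\Sigma\times E\longrightarrow Z\times E .$$
The projection $p:Z^+\to Z$ is $k$-connected as a nonequivariant map,
because $Z\times E\to Z^+$ and $Z\times E\to Z$ are $(k+1)$-connected. The
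space $Z$ is obtained from $\Sigma$ by attaching free cells of dimension
less than $k$. So the inclusion $\Sigma\subset Z^+$ extends to a
$\Gamma$-map $s:Z\to Z^+$ with $ps$ equivariantly homotopic to the
identity.

Consider the inclusion $Z\times E'\to Z^+$ and the composite
$Z\times E'\to Z\xrightarrow{s}Z^+$. They become equivariantly homotopic
after composing with $p$. Their source is a free complex of dimension less
than $k$, so they are equivariantly homotopic. Hence $us\in\cM(Z)$ has the
required property.
\end{proof}

\section{Bundles which extend and admit no lift}

We construct our examples as complexes. The following standard thickening
turns them into manifolds.

\begin{lemma}\label{thicken}
Let $H\subset G$ be a closed subgroup, and let $X$ be an $H$-complex for
which $\HY(K)$ fails. Let $V$ be a real representation of $H$ such that
every stabiliser of $X$ is the stabiliser of a vector in $V$. Then $\HY(K)$
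fails for a closed $G$-manifold, each of whose stabilisers is conjugate to
an intersection of stabilisers of vectors in $V$.
\end{lemma}

\begin{proof}
For a cell $H/H_v\times D^k$, with $v\in V$, define a map
$X^{(k)}\to V\oplus\RR^{k+1}$ by $(hH_v,u)\mapsto(1-|u|)(hv,u,1)$ on the
cell and by $0$ elsewhere. Extend it equivariantly to $X$ by the
Tietze--Gleason theorem. Together these maps embed $X$ in some
$V^n\oplus\RR^m$, and the image is an equivariant neighbourhood retract
\cite{J}. Take a compact invariant neighbourhood with smooth boundary on
which the retraction is defined, and let $M_0$ be its double. Then $M_0$
retracts equivariantly onto $X$.

Put $M=G\times_HM_0$, so that $M_G\simeq(M_0)_H$. Let $Q$ be a bundle over
$X_H$ whose restriction to $X$ admits no lift. Pull $Q$ back to $M_G$ and
restrict it to $M$. A lift of the action of $G$ to this bundle would
restrict to a lift of the action of $H$ over $X\subset M$.
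\end{proof}

\subsection{Cyclic stabilisers}

\begin{lemma}\label{cyclic}
Let $C$ be a cyclic $p$-group and $\sigma:C\to K$ a homomorphism. Suppose
that $\Ad\sigma(C)$ preserves a simple ideal $\klie_1\subset\Lie K$, and
acts on it nontrivially by inner automorphisms. Then $\HY(K)$ fails for a
semifree $C$-complex.
\end{lemma}

\begin{proof}
Let $K_1\subset K$ be the connected subgroup with Lie algebra $\klie_1$.

\emph{Step 1.} We construct a prime $q\ne p$, a finite wedge $Y$ of simply
connected mod $q$ Moore spaces, and a $K_1$-bundle $R\to Y$, such that $C$
has no nontrivial action on the Lie algebra bundle $\ad R$ covering the
identity of $Y$.

Let $J=\Aut\klie_1$. Up to conjugation by $J_0$ there are finitely many
nontrivial homomorphisms $\tau:C\to J$. For each of them, the identity
component $J_\tau$ of the centraliser is a proper subgroup of $J_0$. The
dimension of a compact connected Lie group $L$ equals
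$\sum_j(j-1)\rk\pi_jBL$, and $J_0$ is semisimple. So there is
$j=j(\tau)\ge4$ for which $\pi_jBJ_\tau\to\pi_jBJ_0=\pi_jBK_1$ has infinite
cokernel.

Choose $q\ne p$ such that none of the groups $\pi_{j(\tau)-1}BJ_\tau$ has
$q$-torsion. Choose $\alpha_\tau\in\pi_jBK_1$ whose class in the cokernel
is not divisible by $q$. Let $Y_\tau=S^{j-1}\cup_qD^j$ and
$Y=\bigvee Y_\tau$. Let $R$ be classified on $Y_\tau$ by the composite of
the collapse map $Y_\tau\to S^j$ with $\alpha_\tau$.

Suppose that $C$ acts on $\ad R$, by $\tau\ne1$ on the fibre over the base
point. Since $Y$ is simply connected, the classifying map $Y\to BJ_0$ lifts
to $BJ_\tau$. On $S^{j-1}\subset Y_\tau$ the lift is killed by $q$, and so
it is null. Its restriction to $Y_\tau$ thus comes from an element of
$\pi_jBJ_\tau$. By the Puppe sequence, the image of this element is
congruent to $\alpha_\tau$ modulo $q$, which is a contradiction. Note that
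$\ad R$ is nontrivial, since $C$ acts on the trivial bundle through
$\Ad\sigma$.

\emph{Step 2.} Let $C$ act freely and linearly on a sphere $S$, and put
$\Lambda=S/C$. The representation ring of a $p$-group injects into the
inverse limit of the $K$-theory of the skeleta of its classifying space
\cite{At}. So we may choose $S$ so large that the vector bundle
$S\times_C\klie_1\to\Lambda$ is nontrivial.

Let $X_0$ be the mapping cone of $S\to\Lambda$, with vertex $v$. The group
$C$ acts on $X_0$ with fixed set $\Lambda\sqcup\{v\}$, and freely
elsewhere. The quotient $X_0/C$ is the cone on $\Lambda$, so it is
contractible.

We define an equivariant principal $C$-bundle over $X_0$. Over $\Lambda$ it
is $S\to\Lambda$, with the trivial lifted action. Over the cone it is
$\operatorname{Cone}(S)\times C$, with the diagonal action. The two pieces
are glued by the map $S\times C\to S$, $(x,a)\mapsto a^{-1}x$.

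\emph{Step 3.} Form $X$ by attaching to $X_0$ two copies of $Y$, with
trivial action, one at $v$ and one at a point of $\Lambda$. Let
$L=K_1\rtimes_\sigma C$. The bundle of Step 2 gives a map
$(X_0)_C\to BC\to BL$. We extend it to $X_C$, in such a way that it
classifies $R$ on each copy of $Y$.

For each copy we must extend a map $Y\vee BC\to BL$ to $Y\times BC$. Its
composite with $BL\to BC$ extends, as a map which is independent of the
coordinate in $Y$. The obstructions to lifting this extension lie in
$H^{i+1}(Y\times BC,Y\vee BC;\pi_iBK_1)$. The coefficients are constant,
because $C$ acts on $K_1$ by inner automorphisms. The groups vanish,
because $q\neq p$ makes $Y\wedge BC$ acyclic.

Compose with the map $BL\to BK$ induced by $(k,g)\mapsto k\sigma(g)$, and
restrict to $X$. We get a $K$-bundle $P$ which extends. The ideal $\klie_1$
defines a subbundle $\cV\subset\ad P$. It equals $\ad R$ over each copy of
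$Y$, and it equals $S\times_C\klie_1$ over $\Lambda$.

\emph{Step 4.} Suppose that the action lifts to $P$. The simple ideals of
the fibres of $\ad P$ form a finite covering of $X$. The group $C$ acts on
this covering, and $\cV$ is a section of it. Over a copy of $Y$, the
subbundle $\cV$ is nontrivial, while the other sections are trivial Lie
algebra bundles. So $C$ preserves $\cV$ over $Y$, and hence over the
connected space $X$.

By Step 1, $C$ acts trivially on $\cV$ over both copies of $Y$. It
therefore acts trivially on $\cV$ over $v$ and over the connected set
$\Lambda$. It follows that $\cV|_{X_0}$ descends to the contractible space
$X_0/C$, so it is trivial. This contradicts the choice of $S$.
\end{proof}

\subsection{The three-dimensional torus}

Let $T=H_1\times H_2\times H_3$, where each $H_i$ is a circle. The next
example uses a bundle which reduces to the maximal torus at every prime but
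not over $\ZZ$. Rector's exotic loop structures on $S^3$ \cite{Re} exploit
a related phenomenon.

\begin{lemma}\label{torus}
Property $\HY(\SU(2))$ fails for a $T$-complex whose stabilisers are
products of some of the $H_i$.
\end{lemma}

\begin{proof}
Let $Y$ be the connected sum of four copies of $\CC P^2$, and let
$\omega\in H^4(Y;\ZZ)$ be the positive generator. The intersection form is
a sum of four squares. Now $-1$ is a sum of four squares in each $\ZZ_p$.
For odd $p$ this follows from Hensel's lemma, and for $p=2$ we have
$-1=(\sqrt{-7})^2+2^2+1^2+1^2$. So there is $a\in H^2(Y;\Zh)$ with
$a^2=-\omega$.

The manifold $Y$ has a handle decomposition with handles of indices $0$,
$2$ and $4$. Triangulate $Y$ so that the handles are subcomplexes. For
$i=1,2,3$, let $Y_i$ be the union of the $1$-skeleton and the handles of
index $2i-2$. The $Y_i$ cover $Y$, and each is homotopy equivalent to a
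connected graph. Put $X'=(Y\times T)/\!\sim$, where $(y,t)\sim(y,t')$ if
$t_i=t'_i$ for all $i$ such that $y\notin Y_i$. This is a $T$-complex with
orbit space $Y$. The stabiliser over $y$ is the product of the $H_i$ with
$y\in Y_i$. We also regard $Y$ as the subspace $Y\times\{1\}$ of $X'$.

Let $\chi_i\in H^2(X'_T;\ZZ)$ be the class of the character $t_i$, and pull
$a$ and $\omega$ back to $X'_T$. Over $Y\setminus Y_i$ the coordinate $t_i$
is well defined, so $\chi_i$ vanishes there. The class $a$ vanishes over a
neighbourhood of $Y_i$. Hence $a\chi_i=0$. Put $\chi=\chi_1+\chi_2+\chi_3$
and $\ell=a+\chi$. Then
$$-\ell^2=\omega-\chi^2\in H^4(X'_T;\ZZ).$$

The class $\ell$ defines a map
$X'_T\to K(\Zh,2)=(BS^1)^\wedge\to B\SU(2)^\wedge$ with $c_2=-\ell^2$. The
homotopy fibre of $c_2:B\SU(2)\to K(\ZZ,4)$ has finite homotopy groups. So
$B\SU(2)$ is the homotopy pullback of
$$B\SU(2)^\wedge\longrightarrow K(\Zh,4)\longleftarrow K(\ZZ,4).$$
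We obtain an $\SU(2)$-bundle $Q'$ over $X'_T$ with $c_2(Q')=\omega-\chi^2$.

Let $y_0$ be a vertex of $Y$. It is fixed by $T$. By Theorem \ref{dzn}(1)
and the value of $c_2$, the restriction of $Q'$ to $\{y_0\}\times BH_i$ is
given by the representation of $H_i$ with weights $\pm1$. Let $H_i$ act on
$S^4=\mathbb HP^1$ by $z[q_0:q_1]=[zq_0:q_1]$. This action is semifree. The
tautological $\SU(2)$-bundle is equivariant, with weights $\pm1$ at $[1:0]$
and weight $0$ at $[0:1]$.

Form $X$ by attaching to $X'$ the three spaces $T\times_{H_i}S^4$, by
mapping the orbit of $[1:0]$ to $y_0$. The bundle $Q'$ and the Borel
constructions of the tautological bundles glue to a bundle $Q$ over $X_T$.
Let $P=\iota^*Q$, and let $E$ be the associated vector bundle of rank two.
Then $c_2(E|_Y)=\omega$.

Suppose that the action lifts to $P$. On the $i$-th sphere, let $\pm m$ and
$\pm n$ be the weights of $H_i$ at $[1:0]$ and $[0:1]$. By the localisation
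formula, $m^2-n^2$ is determined by the second Chern number. Comparing with
the tautological lift, we get $m^2-n^2=1$, and so $m\ne0$. Thus $H_i$ acts
nontrivially on the fibre of $E$ at $y_0$, and hence on each fibre over the
connected set $Y_i$.

Each of these fibres is therefore the sum of two distinct eigenlines of
$H_i$. Over $Y_i\cap Y_j$ the eigenlines of $H_i$ and $H_j$ coincide,
because the two circles commute. So the eigenlines form a double covering
of $Y$. It is trivial, since $Y$ is simply connected. Hence
$E|_Y=L\oplus L^{-1}$ for a line bundle $L$, and $c_1(L)^2=-\omega$. This
is impossible, because the intersection form is positive definite.
\end{proof}

\subsection{Groups of rank one}

The last example is a direct consequence of the existence of unstable Adams
operations, and we claim no originality for it.

\begin{lemma}\label{adams}
Let $H$ be $\SU(2)$ or $\SO(3)$, and let $X$ be the unreduced suspension of
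$H$, with the action by left translations. Then $\HY(H)$ fails for $X$.
\end{lemma}

\begin{proof}
We have $X_H\simeq BH\vee BH$, so $H^4(X_H;\QQ)=\QQ^2$. The space $X$ is a
rational $4$-sphere with a fixed point. Hence $\iota^*$ is onto in degree
$4$, and its kernel is the image of $H^4(BH;\QQ)$. With a suitable
generator of $H^4(X;\QQ)$, this says that $\iota^*(x,y)=x-y$.

An endomorphism of $H$ is trivial or inner. So the generator of
$H^4(BH;\QQ)$ gives the class $0$ or $\pm1$ on $X$ for any equivariant
$H$-bundle. On the other hand, there is a map $\psi^3:BH\to BH$ which acts
by $9$ on $H^4(BH;\QQ)$ \cite{W}. The bundle over $X_H$ classified by
$\psi^3\vee*$ restricts to a bundle over $X$ with class $9$.
\end{proof}

\section{Proofs of the results}

\subsection{Proof of Theorem \ref{main}}

We begin with (3). Let $Q$ be a $K$-bundle over $X_G$. By Theorem
\ref{rezk}, we have $Q/K_0=Z_G$ for an equivariant principal
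$\Phi$-covering $Z\to X$. Since the stabilisers of $X$ are connected, $Z$
is a closed $\Gamma$-manifold with the same stabilisers, and
$Z/\Gamma=X/G$. The bundle $Q$ defines a point $q\in\cN(Z)$. Its image in
$\pi_0\cNh(Z^s)$ is arithmetic, and so it is approximable by Lemma
\ref{singular}. Every compact subset of $X_G$ lies in $E'\times_GX$ for
some Stiefel manifold $E'$. So (3) follows from Lemma \ref{free}.

For (1), suppose that $P\cong\iota^*Q$, and apply (3) to the compact set
$\iota(X)$. We get an equivariant bundle whose underlying bundle is
isomorphic to $P$. The converse is clear.

For (2), take an isomorphism $P_G\cong P'_G$. By Theorem \ref{rezk}, the
induced isomorphism of $\Phi$-coverings comes from an equivariant
isomorphism $P/K_0\cong P'/K_0$. Use it to identify both coverings with one
toral complex $Z$. Then $P$ and $P'$ define classes in $\pi_0\cM(Z)$ with
the same image in $\pi_0\cN(Z)$. By Lemma \ref{hasse} the two classes are
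equal. This argument does not use (i) or (ii). \qed

\subsection{Proof of Theorem \ref{pairs}}

We first prove the last sentence. If $K$ is connected, the condition says
that every involution is central. This holds in $\SU(2)^k\times T^m$.
Conversely, suppose that it holds in $K$. Then every root is trivial on the
$2$-torsion of a maximal torus, so it takes even values on the lattice of
cocharacters. The two Cartan integers of a pair of nonproportional roots
are then even, and their product is at most $3$, so they vanish. Thus the
roots are $\pm\alpha_1,\dots,\pm\alpha_k$, the $\alpha_i/2$ are characters,
and $\langle\alpha_i/2,\alpha_j^\vee\rangle=\delta_{ij}$. This is the root
datum of $\SU(2)^k\times T^m$.

It is clear that (b) implies (a).

\subsubsection{(a) implies (c)}
Suppose that (c) fails. Then $G\ne1$ and $\Lie K$ has a simple ideal. By
Lemmas \ref{cyclic} and \ref{thicken}, it is enough to find a cyclic
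$p$-subgroup $C\subset G$ and a homomorphism $\sigma$ as in Lemma
\ref{cyclic}.

If $G$ has an element of finite order greater than two, it contains a
cyclic group $C$ whose order is $4$ or an odd prime. Embed $C$ in the
diagonal of $\SU(2)$, and compose with the homomorphism $\SU(2)\to K_0$
associated with a root. A generator of $C$ acts nontrivially on the root
space, as required.

Otherwise $G$ is an elementary abelian $2$-group, and we take
$C\cong\ZZ/2$. Since (c) fails, some involution in $K$ preserves a simple
ideal $\klie_1$ and acts nontrivially on it. If
$\klie_1\cong\mathfrak{su}(2)$, this action is inner, and we use that
involution. If not, the connected subgroup with Lie algebra $\klie_1$ has a
noncentral involution, by the first paragraph of the proof, and we use that
one.

\subsubsection{(c) implies (b)}
By the equivariant Whitehead theorem, it suffices to show that
$\beta_{H,K}$ is a weak equivalence for every closed subgroup $H\subset G$.
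This is clear if $G=1$, and it is Theorem \ref{rezk} if $K_0$ is abelian.
In the remaining case $H$ is an elementary abelian $2$-group, and
$\beta_{H,K}$ is bijective on $\pi_0$ by Theorem \ref{dzn}(1).

Suppose first that $K=\SU(2)$. Every homomorphism $H\to\SU(2)$ is central.
Twisting by such a homomorphism is a self-equivalence of the source and of
the target of $\beta_{H,K}$. So we need only consider the trivial
component. On it, $\beta_{H,K}$ is a section of the evaluation map to
$B\SU(2)$. The loop space of the fibre of this map is the space of based
maps $BH\to S^3$, which is weakly contractible by Theorem \ref{miller}.
Hence $\beta_{H,\SU(2)}$ is a weak equivalence.

In general, let $K'=[K_0,K_0]$ and $\bar K=K/K'$. The involutions of $K'$
are central in $K'$, so $K'\cong\SU(2)^k$. The map $\beta_{H,K}$ lies over
$\beta_{H,\bar K}$, which is a weak equivalence by Theorem \ref{rezk}. It
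remains to compare the homotopy fibres over the image of a homomorphism
$\sigma:H\to K$.

Let $H$ act on $K'$ by conjugation through $\sigma$. In the source, the
fibre is the homotopy quotient by $K'$ of the space of splittings of
$K'\rtimes H\to H$. In the target, it is the space of sections of
$B(K'\rtimes H)\to BH$. The group $H$ permutes the factors of $K'$, and by
hypothesis the stabiliser of a factor acts trivially on that factor. So
$K'$ is a product of $H$-groups, each coinduced from the trivial action of
a subgroup $H_i\subset H$ on $\SU(2)$. By Shapiro's lemma, the map between
the fibres is the product of the maps $\beta_{H_i,\SU(2)}$. We have just
seen that these are weak equivalences. \qed

\subsection{Proof of Theorem \ref{connected}}

If (b) holds, connected stabilisers are tori of dimension at most two, and
(a) follows from Theorem \ref{main}.

If (b) fails, then $G$ contains a subgroup $H$ isomorphic to $T^3$,
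$\SU(2)$ or $\SO(3)$. Apply Lemma \ref{thicken} to the complex of Lemma
\ref{torus} or of Lemma \ref{adams}, taking for $V$ the standard
representation $\CC^3$, $\CC^2$ or $\RR^3\oplus\RR^3$ respectively. The
intersections of stabilisers of vectors in $V$ are coordinate subtori in
the first case. They are $1$ or $\SU(2)$ in the second, and $1$, a circle
or $\SO(3)$ in the third. All these groups are connected, so (a) fails.
\qed

\end{document}
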